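\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\overset{\mathrm w}{\otimes}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A preparation theorem for holonomic families\\
and smooth isochore deformations}}
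\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Malgrange's division theorem from polynomials to families of
holonomic systems of Gauss--Manin type. It follows that the Brieskorn
module of any $C^\infty$ map germ of finite singularity type is finitely
generated over the smooth functions on the target. As a consequence, the
isochore versal deformation theorem, asked for by Y.~Colin de Verdi\`ere
and proved by M.~Garay for holomorphic germs, holds in the $C^\infty$
category for every singularity with finite Milnor number in two or more
variables.
\end{abstract}

\noindent\textit{2020 MSC.} Primary 58K40; Secondary 32C38, 26E10, 32S40.

\noindent\textit{Keywords:} preparation theorem, holonomic $\cD$-modules,
Whitney functions, Brieskorn module, volume-preserving equivalence.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

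The preparation theorem of B.~Malgrange \cite{Ma} says that a finite
smooth map germ makes the functions on its source a finitely generated
module over the functions on its target. This is what turns infinitesimal
statements about smooth singularities into normal forms. It no longer
suffices when the changes of coordinates have to preserve a volume form
or, in the plane, a symplectic form. The relevant object is then a relative
de Rham cohomology group. For a germ $\pi:(\R^n,0)\to(\R^k,0)$ with $n>k$,
it is the \emph{Brieskorn module}
\[
\cH(\pi)=\Omega^n\big/\,d\pi_1\wedge\dots\wedge d\pi_k\wedge d\Omega^{n-k-1}.
\]
This is the cokernel of a differential operator, and it is a module only
over the functions on the target.

For holomorphic germs with an isolated singularity in the special fibre,
this module is finitely generated by theorems of E.~Brieskorn \cite{Br} and
G.-M.~Greuel \cite{Gr}. J.-P.~Fran\c coise \cite{Fr} deduced a normal form
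for a function together with a volume form. Motivated by semiclassical
analysis, Y.~Colin de Verdi\`ere \cite{CdV} asked for a versal deformation
theorem for singular curves in the symplectic plane, and proved it for
holomorphic quasi-homogeneous singularities. M.~Garay \cite{Ga} settled the
holomorphic case in all dimensions. Much less is known for smooth germs.
The Morse case is the isochore Morse lemma \cite{CV}. The smooth relative
cohomology of a single function was studied by C.~Roche \cite{Ro}, and
smooth symplectic classifications have been obtained for parabolic orbits
\cite{KM} and for $A_k$ Hamiltonians in the plane \cite{MV}. To our
knowledge, both the finiteness of $\cH(\pi)$ and the versality theorem have
remained open for general smooth germs. One difficulty is that real cycles
appear and disappear along a singular discriminant, while the coefficients
have to be smooth across all its strata.

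We prove both statements (Theorems \ref{thm:brieskorn} and
\ref{thm:versal}). They follow from a general division theorem (Theorem
\ref{thm:main}). Let $P(x,s,\partial_x)$ be a matrix of differential
operators with polynomial coefficients that presents a holonomic family of
Gauss--Manin type. Then, on a cube, every smooth vector $f(x,s)$ can be
written $f=Pu+r$, where $u$ is smooth and $r$ is a polynomial in $x$ of
bounded degree with coefficients smooth in $s$. When $P$ is the generic
monic polynomial in one variable, this is Malgrange's division theorem.
We also obtain the smooth form of Fran\c coise's theorem with parameters,
and finiteness theorems for fibre integrals and for coinvariants of group
actions.

The paper has three sections. The first collects what we need on Whitney
functions, holonomic families and smooth singularities. The second proves
the division theorem in three steps. We first divide, with a remainder
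holomorphic in $x$, over one stratum of the parameter space and for data
flat along its frontier. We then glue the strata by induction on their
dimension. Finally, a compactness argument makes the remainder polynomial.
The third section contains the applications.

Several of the tools have a long history. The main one is the Whitney
functor of M.~Kashiwara and P.~Schapira \cite{KS}, which replaces estimates
near the frontier of a stratum by a statement on constructible sheaves.
Its tempered counterpart was combined with induction on dimension by
G.~Morando \cite{Mo}, to prove finiteness for arbitrary holonomic systems
without parameters. Solving stratum by stratum is the method of
S.~\L ojasiewicz and Malgrange for division by analytic functions
\cite{Ma}. Our last step is a version with parameters of L.~Schwartz's
compact perturbation argument, as in \cite{KV}. The $\cD$-module that
computes coinvariants of vector fields is the one studied by P.~Etingof and
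T.~Schedler \cite{ES}.

\section{Notation and background}

\subsection{Flat functions and the Whitney functor}

Functions are complex valued in Sections 1 and 2, unless they define a map
between real spaces. We fix $n\ge1$ and put
\[
K=[-1,1]^n\subset\R^n,\qquad \Delta=\{x\in\C^n;\ \max_j|x_j|\le4\}.
\]
Let $E=C^\infty(K)$, and let $H$ be the space of smooth functions on
$\Delta$ that are holomorphic in its interior. Both are Fr\'echet spaces,
and restriction makes $H$ a dense subspace of $E$.

Let $\delta\in\R[t_1,\dots,t_d]$ be non-zero. A \emph{$\delta$-chamber} is
a bounded connected component $U$ of $\{t\in\R^d;\ \delta(t)\ne0\}$. For
$d=0$ it is a point. Given a Fr\'echet space $F$, we write $\cS(U,F)$ for
the space of smooth maps $\R^d\to F$ that are flat at every point outside
$U$. We use the \L ojasiewicz inequalities in the following form
\cite[\S2.6]{BCR}.
\begin{itemize}
\item[(L1)] A continuous semialgebraic function on a $\delta$-chamber is
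$O(|\delta|^{-l})$ for some $l$.
\item[(L2)] On a compact semialgebraic set $A$ on which $\delta$ has a zero,
the distance to $A\cap\{\delta=0\}$ is $O(|\delta|^\theta)$ for some
$\theta>0$.
\end{itemize}
Thus a smooth map $U\to F$, extended by zero, lies in $\cS(U,F)$ if and only
if each of its derivatives is $O(|\delta|^l)$ for every $l$ and every
continuous seminorm. Nash functions on $U$, and in particular $1/\delta$,
act on $\cS(U,F)$ by multiplication.

On a real analytic manifold $Y$, Kashiwara and Schapira define an exact
functor $G\mapsto G\wt C^\infty_Y$ from $\R$-constructible sheaves to soft
sheaves of $\cD_Y$-modules. For $U$ open and subanalytic, it sends $\C_U$ to
the functions flat outside $U$. For $Z$ closed and subanalytic, it sends
$\C_Z$ to the Whitney functions on $Z$. On a complex manifold $X$, one
writes $G\wt\cO_X$ for the Dolbeault complex of $G\wt C^\infty_X$. Put
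$\Sol(\cN)=\RHom_{\cD_X}(\cN,\cO_X)$.

\begin{thm}[{\cite[\S5 and Theorem 10.7]{KS}}]\label{thm:KS}
Let $G$ be a bounded $\R$-constructible complex on a complex manifold $X$.
The following isomorphisms are $\cD$-linear and functorial in $G$.
\begin{enumerate}
\item[(i)] If $X$ is a complexification of $Y$ and $G$ is supported on $Y$,
then $G\wt\cO_X\simeq G\wt C^\infty_Y$.
\item[(ii)] If $\cN$ is a regular holonomic $\cD_X$-module, then
\[\RHom_{\cO_X}(\cN,G\wt\cO_X)\simeq(\Sol(\cN)\otimes G)\wt\cO_X.\]
\item[(iii)] If $p:X\to X'$ is holomorphic and proper on the support of $G$,
then
\[Rp_*\RHom_{\cD_X}(\cD_{X\to X'},G\wt\cO_X)\simeq Rp_*G\wt\cO_{X'}.\]
\end{enumerate}
\end{thm}

\subsection{Holonomic families}

Our reference for algebraic $\cD$-modules is \cite{HTT}. For a commutative
$\C$-algebra $R$, let $D_R=R[x]\langle\partial_x\rangle$ be the Weyl algebra
in $x_1,\dots,x_n$ over $R$. If $R=\kappa$ is a field, $D_\kappa$ has global
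dimension $n$, and
\[L\longmapsto L^*=\Ext^n_{D_\kappa}(L,D_\kappa)\]
is an exact duality between left and right holonomic modules.

Let $V$ be a smooth affine complex variety with function field $\kappa$,
and let $N$ be a holonomic algebraic $\cD$-module on $\C^n\times V$. Its
\emph{generic fibre} $N_\kappa=N\otimes_{\cO(V)}\kappa$ is a holonomic
$D_\kappa$-module.

\begin{df}\label{df:GM}
(i) Let $\kappa$ be a finitely generated field over $\C$. A simple holonomic
right $D_\kappa$-module $L$ is \emph{of Gauss--Manin type} if $L^*$ embeds
in the generic fibre of a regular holonomic left $\cD$-module on
$\C^n\times V$, for some $V$ with function field $\kappa$.

(ii) Let $s=(s_1,\dots,s_k)$. A finitely generated right $D_{\C[s]}$-module
$M$ is \emph{of Gauss--Manin type} if, for the residue field $\kappa$ of
every prime ideal of $\C[s]$, the module $M_\kappa=M\otimes_{\C[s]}\kappa$ is
holonomic and its composition factors are of Gauss--Manin type.
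\end{df}

The module $M$ need not carry an action of $\partial_s$ or be flat over
$\C[s]$, and its singularities may move and collide. The following criterion
covers all our applications.

\begin{lem}\label{lem:finite}
Let $L$ be a simple holonomic right $D_\kappa$-module. Suppose that, along a
smooth dense open subset $Y$ of its support, $L$ is the direct image of a
connection that becomes trivial on a finite \'etale cover
$\widetilde Y\to Y$. Then $L$ is of Gauss--Manin type.
\end{lem}

\begin{proof}
We may take $Y$ affine. Let $j:\widetilde Y\to\mathbb A^n_\kappa$ be the
induced map. The dual connection is also trivial on $\widetilde Y$, so
adjunction gives a non-zero morphism $L^*\to j_+\cO_{\widetilde Y}$. It is
injective because $L^*$ is simple. For a suitable $V$, the map $j$ extends to
an affine quasi-finite map from a smooth complex variety to $\C^n\times V$.
The direct image of the structure sheaf under this map is a regular
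holonomic module with generic fibre $j_+\cO_{\widetilde Y}$.
\end{proof}

\subsection{Singularities of smooth germs}

Let $\cE_n$ be the ring of real smooth germs at $0\in\R^n$, and let
$\Omega^q$ be the germs of real smooth $q$-forms. A smooth germ
$\pi:(\R^n,0)\to(\R^k,0)$, with $n>k$, is \emph{of finite singularity type}
if its components and the $k\times k$ minors of $d\pi$ generate an ideal of
finite codimension in $\cE_n$.

\begin{thm}[Mather, Tougeron; see \cite{Wa}]\label{thm:mather}
A germ of finite singularity type has a stable unfolding. A stable germ is
finitely determined up to diffeomorphisms of source and target. A function
germ with finite Milnor number is finitely determined up to diffeomorphisms
of the source.
\end{thm}

Let $n\ge2$, and let $f\in\cE_n$ satisfy $f(0)=0$, $df(0)=0$ and
$\mu=\dim\cE_n/(\partial_1f,\dots,\partial_nf)<\infty$. Put
\[
Q(f)=\Omega^n\big/\big(f\Omega^n+df\wedge d\Omega^{n-2}\big).
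\]
Define $\widehat Q(f)$ in the same way with formal forms and, if $f$ is
analytic, $Q^{an}(f)$ with analytic forms. The analytic Brieskorn module of
$f$ is free of rank $\mu$ over the convergent series in $f$, and its $f$-adic
completion is the formal Brieskorn module \cite{Br,Se,Ma2}. We use this in
the following form.

\begin{thm}\label{thm:BS}
If $f$ is analytic, then $Q^{an}(f)\to\widehat Q(f)$ is an isomorphism of
vector spaces of dimension $\mu$.
\end{thm}

\section{Division by a holonomic family}

Throughout this section, $P$ is a $b\times a$ matrix with entries in
$D_{\C[s]}$ such that
\[M=D_{\C[s]}^{\,b}\big/PD_{\C[s]}^{\,a}\]
is of Gauss--Manin type. For a left module $W$ one has
$M\otimes_{D_{\C[s]}}W=W^b/PW^a$. The division theorem is stated and proved
in Subsection \ref{ss:general}. The two subsections before it give division
with a remainder in $H^b$.

\subsection{The case of flat data on a stratum}

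The goal of this subsection is the following result. We split the parameters
as $s=(t,y)\in\R^d\times\R^{k-d}$.

\begin{prop}\label{prop:stratum}
Let $U_0\subset\R^d$ be connected, open and semialgebraic, and let
$\phi:U_0\to\R^{k-d}$ be a Nash map. There is a non-zero $\delta_0\in\R[t]$
such that, for every non-zero multiple $\delta$ of $\delta_0$ and every
$\delta$-chamber $U\subset U_0$,
\[
\cS(U,E)^b=P\big(x,(t,\phi(t)),\partial_x\big)\,\cS(U,E)^a+\cS(U,H)^b.
\]
\end{prop}

We first treat regular holonomic modules. Write $D=D_{\C[t]}$ and
$D_\delta=D_{\C[t,1/\delta]}$. Let $N$ be a regular holonomic algebraic left
$\cD$-module on $\C^n\times\C^d$, identified with its global sections.

\begin{lem}\label{lem:sheaves}
There is a morphism $G_H\to G_E$ of $\R$-constructible sheaves on $\R^d$ with
the following property. For $F\in\{H,E\}$, every chamber $U$ and every
$t_0\in\R^d$, there are $\C[t]$-linear isomorphisms
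\begin{align}
\Ext^n_D\big(N,\cS(U,F)\big)&\simeq
  \Gamma\big(\R^d,(G_F)_U\wt C^\infty_{\R^d}\big),\label{eq:open}\\
\Ext^n_D\big(N,F[[t-t_0]]\big)&\simeq
  (G_F)_{t_0}\otimes\C[[t-t_0]],\label{eq:point}
\end{align}
compatible with the restriction $H\to E$.
\end{lem}

\begin{proof}
Let $X=\C^n\times\C^d$, let $p:X\to\C^d$ be the projection, and let $\cN$ be
the analytification of $N$. Let $\cD_{\rm rel}\subset\cD_X$ be generated by
$\cO_X$ and $\partial_x$. Put $Z=\Delta$ if $F=H$ and $Z=K$ if $F=E$. Let
$Y$ be either $U$ or $\{t_0\}$.

For every complex $\mathcal W$ of $\cD_X$-modules, adjunction gives
\[
\RHom_{\cD_{\rm rel}}(\cN,\mathcal W)\simeq
\RHom_{\cD_X}\big(\cD_{X\to\C^d},\RHom_{\cO_X}(\cN,\mathcal W)\big).
\]
Since $Z$ is compact, Theorem \ref{thm:KS} and the projection formula yield
\begin{equation}\label{eq:KS}
Rp_*\RHom_{\cD_{\rm rel}}\big(\cN,\C_{Z\times Y}\wt\cO_X\big)
\simeq (G^\bullet_F)_Y\wt C^\infty_{\R^d},
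\end{equation}
where $G_F^\bullet=Rp_*(\Sol(\cN)\otimes\C_{Z\times\R^d})$ is
$\R$-constructible. Put $G_F=H^n(G_F^\bullet)$. The morphism
$\C_\Delta\to\C_K$ induces $G_H\to G_E$. The Whitney functor is exact with
soft values. Hence the degree $n$ hypercohomology of the right-hand side of
\eqref{eq:KS} is the right-hand side of \eqref{eq:open} or \eqref{eq:point}.

The sheaf $\cD_{\rm rel}$ is flat over $D$, and
$\cN=\cD_{\rm rel}\otimes_DN$. The derived global sections of the left-hand
side of \eqref{eq:KS} are therefore
\[R\mathrm{Hom}_D\big(N,R\Gamma(X,\C_{Z\times Y}\wt\cO_X)\big).\]
We compute the inner Dolbeault complex one coordinate at a time. In a
coordinate that is real on $Z\times Y$, Whitney functions are formal series
in the imaginary part. The Cauchy--Riemann operator is then onto, by solving
term by term, and its kernel is identified with the functions of the real
part. In a coordinate that ranges over a closed disc, the Cauchy--Riemann
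operator has a continuous linear right inverse, given by linear extension to
a compactly supported function followed by convolution with $1/\pi z$. So
the inner complex is concentrated in degree zero, where it equals $\cS(U,F)$
or $F[[t-t_0]]$.
\end{proof}

For a chamber $U$, put $\cC(U)=\cS(U,E)/\cS(U,H)$.

\begin{lem}\label{lem:regular}
There are a non-zero $\delta_0\in\R[t]$ and a finitely generated right
$D_{\delta_0}$-module $N'$, with generic fibre $(N_{\C(t)})^*$, such that
\[N'\otimes_{D_{\delta_0}}\cC(U)=0\]
for every non-zero multiple $\delta$ of $\delta_0$ and every
$\delta$-chamber $U$.
\end{lem}

\begin{proof}
Choose finitely many elements $m_i$ that generate $N$ over the Weyl algebra
in $(x,t)$ and also generate $N_{\C(t)}$ over $D_{\C(t)}$. For a suitable
$\delta_0$, every $\partial_{t_j}m_i$ lies in $\sum_lD_{\delta_0}m_l$. This
sum is then stable under $\partial_t$, so it equals $N[1/\delta_0]$. We may
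take $\delta_0$ real, by multiplying it by its conjugate.

The ring $D_{\delta_0}$ is Noetherian of finite global dimension. For $j>n$
the modules $\Ext^j_{D_{\delta_0}}(N[1/\delta_0],D_{\delta_0})$ are finitely
generated with zero generic fibre. They all vanish once $\delta_0$ is
replaced by a multiple, and then $N[1/\delta_0]$ has projective dimension at
most $n$. Put $N'=\Ext^n_{D_{\delta_0}}(N[1/\delta_0],D_{\delta_0})$. For
every $D_{\delta_0}$-module $W$ we get
\begin{equation}\label{eq:tensor}
\Ext^n_D(N,W)\simeq N'\otimes_{D_{\delta_0}}W.
\end{equation}

Let $t_0\in U$, and let $N'_{t_0}$ be the fibre of $N'$ at $t_0$. Combine
\eqref{eq:tensor} with \eqref{eq:point} and reduce modulo $t-t_0$. This gives
\[(G_F)_{t_0}\simeq N'_{t_0}\otimes_{D_\C}F\qquad(F=H,E).\]
In particular, $N'_{t_0}\otimes E$ is the finite-dimensional cokernel of a
continuous map $E^{a'}\to E^{b'}$. By the open mapping theorem this map has
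closed range. The dense subspace $H^{b'}$ therefore maps onto the cokernel.

Thus $(G_H)_U\to(G_E)_U$ is an epimorphism of sheaves. By \eqref{eq:open},
\eqref{eq:tensor} and exactness, the map
$N'\otimes\cS(U,H)\to N'\otimes\cS(U,E)$ is onto. This is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stratum}]
Let $\mathfrak p\subset\C[s]$ be the ideal of the graph of $\phi$. It is
prime because $U_0$ is connected and $\phi$ is analytic. Its residue field
$\kappa$ is finite over $\C(t)$ because $\phi$ is algebraic. Hence, for a
suitable $\delta_0$, the module $M'=(M/\mathfrak pM)[1/\delta_0]$ is finitely
generated over $D_{\delta_0}$. Its generic fibre is $M_\kappa$.

Each composition factor of $M_\kappa$ is a quotient of some $(N_\kappa)^*$,
with $N$ regular holonomic on $\C^n\times V$. Shrink $V$ so that
$t:V\to\C^d$ is \'etale. The direct image of $N$ on $\C^n\times\C^d$ is
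regular holonomic, and its generic fibre is $N_\kappa$ regarded as a
$D_{\C(t)}$-module. Duality commutes with this restriction of scalars,
because the trace identifies $\kappa$ with its $\C(t)$-linear dual.

So $M_\kappa$ has a finite filtration whose successive quotients are
quotients of generic fibres of modules $N'$ as in Lemma \ref{lem:regular}.
All these modules are finitely presented. After replacing $\delta_0$ by a
multiple, we may assume that the filtration and the surjections are defined
over $D_{\delta_0}$. Right exactness of the tensor product now gives
$M'\otimes_{D_{\delta_0}}\cC(U)=0$.

Finally let $s$ act on $\cC(U)$ as $(t,\phi(t))$. Then
$M\otimes_{D_{\C[s]}}\cC(U)$ is a quotient of
$M'\otimes_{D_{\delta_0}}\cC(U)$. Hence it vanishes, which is the required
equality.
\end{proof}

\subsection{The case of a compact semialgebraic set}

We now glue the solutions found on the strata.

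\begin{prop}\label{prop:glue}
Let $A\subset\R^k$ be compact and semialgebraic, and let
$f\in C^\infty(\R^k,E)^b$. There are $u\in C^\infty(\R^k,E)^a$ and
$h\in C^\infty(\R^k,H)^b$ such that $f-Pu-h$ is flat on $A$.
\end{prop}

We need a form of Borel's lemma.

\begin{lem}\label{lem:borel}
Let $T\subset A$ be open in $A$, and suppose that $T$ is the graph of a Nash
map $\phi$ on a $\delta$-chamber $U$. Put $z=y-\phi(t)$. Let $F$ be a
Fr\'echet space, and let $v_\alpha\in\cS(U,F)$ for
$\alpha\in\mathbb N^{k-d}$. There is $v\in C^\infty(\R^k,F)$, flat on
$A\setminus T$, whose Taylor series along $T$ is $\sum v_\alpha(t)z^\alpha$.
\end{lem}

\begin{proof}
By (L1), there are $\varepsilon>0$ and $l$ such that
\[\dist\big((t,\phi(t)),A\setminus T\big)>\varepsilon\,\delta(t)^{2l}
\qquad(t\in U).\]
Let $\chi$ be smooth, supported in the unit ball of $\R^{k-d}$ and equal to
$1$ near $0$. For $0<\varepsilon_\alpha\le\varepsilon$, consider
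\[
v_\alpha(t)\,z^\alpha\,
\chi\Big(\frac{z}{\varepsilon_\alpha\delta(t)^{2l}}\Big),
\]
extended by zero outside $U\times\R^{k-d}$. Each differentiation costs a
finite power of $\delta$, which the flatness of $v_\alpha$ absorbs. So this
function is smooth, it is flat on $A\setminus T$, and its derivatives of
order less than $|\alpha|$ are uniformly $O(\varepsilon_\alpha)$ in every
seminorm. If the $\varepsilon_\alpha$ are small enough, the sum over $\alpha$
converges in $C^\infty(\R^k,F)$, and it has the required Taylor series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
We argue by induction on $d=\dim A$, the empty set being trivial. Decompose
$A$ into finitely many cylindrical Nash cells. After a permutation of the
coordinates, which depends on the cell, each $d$-dimensional cell is the
graph of a Nash map $\phi$ on a connected open set $U_0\subset\R^d$. For each
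such cell, choose a non-zero multiple $\delta$ of the polynomial given by
Proposition \ref{prop:stratum}. We require $\delta$ to vanish on
$\partial U_0$, and on the projection of the set where this cell meets the
closures of the other cells. This is possible because both sets have
dimension less than $d$.

Take the graphs over the $\delta$-chambers contained in $U_0$, for all the
$d$-dimensional cells. They are finitely many disjoint open subsets $T$ of
$A$. The complement $A'$ of their union is compact and semialgebraic, of
dimension less than $d$. By induction we may assume that $f$ is flat on $A'$.

Fix one of the sets $T$, lying over $U$. We have
$\overline T\setminus T=\overline T\cap\{\delta=0\}\subset A'$. By (L1) and
(L2), the coefficients of the Taylor series $\sum f_\alpha(t)z^\alpha$ of $f$
along $T$ belong to $\cS(U,E)^b$. Write
\[P\big(x,(t,\phi(t)+z),\partial_x\big)=\sum_\beta z^\beta P_\beta.\]
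The coefficients of each $P_\beta$ are Nash in $t$. By Proposition
\ref{prop:stratum} we can solve, by induction on $|\alpha|$,
\[
P_0u_\alpha+h_\alpha=f_\alpha-\sum_{0\ne\beta\le\alpha}P_\beta u_{\alpha-\beta},
\qquad u_\alpha\in\cS(U,E)^a,\quad h_\alpha\in\cS(U,H)^b.
\]
Lemma \ref{lem:borel} gives $u_T$ and $h_T$, flat on $A\setminus T$, such
that $f-Pu_T-h_T$ is flat on $T$. Take $u=\sum_Tu_T$ and $h=\sum_Th_T$.
\end{proof}

\subsection{The division theorem}\label{ss:general}

\begin{thm}\label{thm:main}
Let $P$ present a module of Gauss--Manin type, and let $S\subset\R^k$ be a
compact cube. There is an integer $m$ such that every
$f\in C^\infty(K\times S)^b$ can be written
\[
f=Pu+\sum_{|\alpha|<m}c_\alpha(s)\,x^\alpha,\qquad
u\in C^\infty(K\times S)^a,\quad c_\alpha\in C^\infty(S)^b.
\]
In particular, $M\otimes_{D_{\C[s]}}C^\infty(K\times S)$ is a finitely
generated $C^\infty(S)$-module.
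\end{thm}

\begin{proof}
Smooth functions on $K\times S$ extend to $K\times\R^k$. So Proposition
\ref{prop:glue}, with $A=S$, shows that
\begin{equation}\label{eq:onto}
C^\infty(S,E)^a\times C^\infty(S,H)^b\longrightarrow C^\infty(S,E)^b,
\qquad(u,h)\longmapsto Pu+h,
\end{equation}
is a surjection of Fr\'echet spaces.

Let $e_1,\dots,e_b$ be the standard basis of $\C^b$. Let $\cB_r$ be the
Banach space of series $\sum g_{\alpha j}x^\alpha e_j$ with norm
$\sum|g_{\alpha j}|r^{|\alpha|}$. There are continuous inclusions
\[H^b\subset\cB_3\subset\cB_2\subset E^b.\]
The vectors $2^{-|\alpha|}x^\alpha e_j$ form the standard $\ell^1$ basis of
$\cB_2$, and they tend to zero in $E^b$. By the open mapping theorem they
lift under \eqref{eq:onto} to a bounded family
$(u_{\alpha j},h_{\alpha j})$. Define
\[R(s):\cB_2\to E^a,\qquad L(s):\cB_2\to\cB_3\]
by sending the basis vectors to $u_{\alpha j}(s)$ and $h_{\alpha j}(s)$. Each
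$s$-derivative of the family is bounded uniformly in $(\alpha,j)$. Hence $R$
and $L$ are smooth in $s$, uniformly on the unit ball of $\cB_2$, and
\[g=PR(s)g+L(s)g\qquad(g\in\cB_2).\]

Let $\Pi$ be truncation to degree less than $m$. The norm of
$1-\Pi:\cB_3\to\cB_2$ is $(2/3)^m$. Choose $m$ so that $L_1=(1-\Pi)L$ has
norm at most $1/2$ on $\cB_2$ for every $s\in S$. Given $f$, write $f=Pu+h$
by \eqref{eq:onto}, and put $g=(1-L_1)^{-1}h\in C^\infty(S,\cB_2)$. Then
$h=g-L_1g=PRg+\Pi Lg$, so
\[f=P(u+Rg)+\Pi Lg.\qedhere\]
\end{proof}

\begin{rem}
It is not enough to assume that every fibre of $M$ is regular holonomic. Let
$n=2$, $k=1$, $S=[0,1]$ and
\[P=\big(x_1^2+x_2^2-1,\ \ s(x_1\partial_2-x_2\partial_1)-i\big).\]
The fibre at $s=0$ is zero, and the others are regular holonomic. At $s=1/q$,
the $q$-th Fourier coefficient of $Pu$ on the unit circle vanishes for every
$u$. So $(x_1+ix_2)^q$ has no remainder of degree less than $q$, and the
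conclusion of Theorem \ref{thm:main} fails.
\end{rem}

\section{Applications to smooth singularities}

\subsection{Brieskorn modules, fibre integrals and coinvariants}

\begin{thm}\label{thm:brieskorn}
Let $\pi:(\R^n,0)\to(\R^k,0)$, with $n>k$, be a smooth germ of finite
singularity type. Then $\cH(\pi)$ is a finitely generated $\cE_k$-module.
\end{thm}

We begin with polynomial maps. Call $\pi$ \emph{non-degenerate at infinity}
if its components have the same degree, and their leading forms $h_i$,
together with the $k\times k$ minors of $dh$, have no common zero in
$\C^n\setminus\{0\}$.

\begin{lem}\label{lem:poly}
If $\pi$ is polynomial and non-degenerate at infinity, then $\cH(\pi)$ is
generated over $\cE_k$ by finitely many of the forms $x^\alpha dx$.
\end{lem}

\begin{proof}
Write $d\pi=d\pi_1\wedge\dots\wedge d\pi_k$. For each set $I$ of $n-k-1$
indices, define a polynomial vector field $\xi_I$ by
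\[d\pi\wedge d(g\,dx_I)=\xi_I(g)\,dx.\]
These fields preserve $\pi$ and $dx$, and they span the tangent spaces of the
fibres at the regular points of $\pi$. Let $P$ be the row whose entries are
the $\pi_i-s_i$ and the $\xi_I$, and let $M$ be the module it presents.

Let $\kappa$ be a residue field of $\C[s]$. The module $M_\kappa$ is
supported on the fibre $\{\pi=s\}\subset\mathbb A^n_\kappa$. The set of
critical points of $\pi$ on this fibre has no point at infinity, so it is
finite. Away from this set, Kashiwara's equivalence identifies $M_\kappa$
with the direct image of the canonical sheaf of the fibre, generated by
$dx/d\pi$. Hence $M_\kappa$ is holonomic. Each composition factor is either
supported at a point or generically a trivial connection on its support. By
Lemma \ref{lem:finite}, $M$ is of Gauss--Manin type.

Let $g\in\cE_n$, and choose a representative that is smooth on $K$. Theorem
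\ref{thm:main}, with $S=[-1,1]^k$, gives
\[
g(x)=\sum_i(\pi_i-s_i)u_i+\sum_I\xi_Iv_I+\sum_{|\alpha|<m}c_\alpha(s)x^\alpha.
\]
Take real parts and put $s=\pi(x)$ near $0$. This substitution commutes with
$\xi_I$, because $\xi_I\pi=0$. Therefore
\[
g\,dx=\sum_{|\alpha|<m}c_\alpha(\pi)\,x^\alpha dx+d\pi\wedge d\eta,
\qquad\eta=\sum_Iv_I(x,\pi(x))\,dx_I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brieskorn}]
The assertion is invariant under diffeomorphisms of source and target.
Indeed, a change of target coordinates multiplies $d\pi$ by a unit $J(\pi)$,
and $J(\pi)\,d\pi\wedge d\eta=d\pi\wedge d(J(\pi)\eta)$. If $\widetilde\pi$
is an unfolding of $\pi$, setting the unfolding parameters equal to zero
gives a surjection $\cH(\widetilde\pi)\to\cH(\pi)$ compatible with the module
structures.

By Theorem \ref{thm:mather} we may thus assume that $\pi$ is stable, hence
finitely determined. Replace $\pi$ by a determining Taylor polynomial plus
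generic real forms of one higher degree. By Bertini's theorem the resulting
map is non-degenerate at infinity, and Lemma \ref{lem:poly} applies.
\end{proof}

\begin{cor}\label{cor:fibre}
Let $\pi:X\to Y$ be a proper smooth map, with $\dim X>\dim Y$, whose germs
are all of finite singularity type. Every $y\in Y$ admits smooth densities
$\omega_1,\dots,\omega_r$ on $X$ with the following property. For every
smooth density $\omega$ on $X$ there are smooth functions $c_i$ such that
$\pi_*\omega=\sum c_i\,\pi_*\omega_i$ near $y$.
\end{cor}

\begin{proof}
The fibre over $y$ contains finitely many critical points. Apply Theorem
\ref{thm:brieskorn} at each of them, and cut off the generators and the forms
$\eta$ in disjoint oriented charts. By Stokes' formula, a term
$d\pi\wedge d\eta$ with $\eta$ compactly supported has zero push-forward.
What remains of $\omega$ vanishes near the critical points of the fibre. By
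properness, its push-forward is smooth near $y$. If the fibre has no regular
point, this push-forward is zero near $y$. Otherwise, add to the generators
one non-negative density supported near a regular point of the fibre and
positive at that point.
\end{proof}

The division theorem also applies to fibres with non-isolated singularities.

\begin{cor}
Let a connected complex algebraic group act linearly on $\C^n$, with
generating vector fields $\xi_1,\dots,\xi_r$. Let $\pi:\C^n\to\C^k$ be an
invariant polynomial map with real coefficients, each fibre of which is a
finite union of orbits. There is an integer $m$ such that every complex
valued $g\in C^\infty(K)$ can be written
\[g=\sum_j\xi_ju_j+\sum_{|\alpha|<m}c_\alpha(\pi)\,x^\alpha\]
with smooth $u_j$ and $c_\alpha$.
\end{cor}

\begin{proof}
Let $P$ have entries $\pi_i-s_i$ and $\xi_j$. A fibre has finitely many
orbits if and only if, for every $q$, its points with orbit of dimension at
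most $q$ form a set of dimension at most $q$. This is a constructible
condition, so it holds over the algebraic closure of every residue field
$\kappa$. The module $M_\kappa$ is equivariant and supported on the fibre.
It is therefore holonomic, and its composition factors come from
representations of the finite component groups of the stabilizers
\cite[\S11.6]{HTT}. Apply Lemma \ref{lem:finite} and Theorem \ref{thm:main}
with $S\supset\pi(K)$, and put $s=\pi(x)$.
\end{proof}

\subsection{Isochore normal forms and versality}

Let $n\ge2$, and let $f\in\cE_n$ have a critical point at $0$, with $f(0)=0$
and finite Milnor number $\mu$. By Theorems \ref{thm:mather} and
\ref{thm:BS}, $\widehat Q(f)$ has dimension $\mu$. Choose
$\varphi_1,\dots,\varphi_\mu\in\cE_n$ such that the forms $\varphi_i\,dx$
give a basis of $\widehat Q(f)$. A \emph{deformation} of $f$ is a real smooth
germ $F(x,\lambda)$ at $0\in\R^n\times\R^r$ with $F(x,0)=f(x)$. In this
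subsection, forms and exterior derivatives are taken in $x$ only, and all
germs depend smoothly on the parameters.

\begin{prop}\label{prop:decomp}
Let $F$ be a deformation of $f$. Every smooth germ $g(x,\lambda)$ admits a
decomposition
\[
g\,dx=\sum_{i=1}^\mu c_i(F,\lambda)\,\varphi_i\,dx+dF\wedge d\eta
\]
with smooth functions $c_i$ and a smooth $(n-2)$-form $\eta$.
\end{prop}

\begin{proof}
We first show that $Q(f)\to\widehat Q(f)$ is bijective. After a change of
coordinates, $f$ is a polynomial that is non-degenerate at infinity. By Lemma
\ref{lem:poly}, monomials span $Q(f)$, so $Q^{an}(f)\to Q(f)$ is onto. Its
composite with $Q(f)\to\widehat Q(f)$ is bijective by Theorem \ref{thm:BS}.
Hence both maps are bijective.

The germ $\pi=(F,\lambda)$ is of finite singularity type. Its Brieskorn
module consists of the forms $g(x,\lambda)\,dx$ modulo the forms
$dF\wedge d\eta$. It is finitely generated over $\cE_{1+r}$ by Theorem
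\ref{thm:brieskorn}, and its reduction modulo the maximal ideal is $Q(f)$.
By Nakayama's lemma it is generated by the $\varphi_i\,dx$.
\end{proof}

The last two theorems follow by the usual homotopy method of Moser and
Mather. The first is the smooth form, with parameters, of Fran\c coise's
theorem.

\begin{thm}\label{thm:normal}
Let $F$ be a deformation of $f$, and let $\omega=g(x,\lambda)\,dx$ with
$g(0,0)\ne0$. There are smooth functions $c_i$ and a smooth family of local
diffeomorphisms $\Phi_\lambda$, with $\Phi_0(0)=0$, such that
\[
F(\Phi_\lambda(x),\lambda)=F(x,\lambda),\qquad
\Phi_\lambda^*\omega=\sum_{i=1}^\mu c_i(F,\lambda)\,\varphi_i\,dx.
\]
\end{thm}

\begin{proof}
Write $\omega=\omega_0+dF\wedge d\eta$ as in Proposition \ref{prop:decomp},
and put $\omega_\tau=\omega_0+\tau\,dF\wedge d\eta$ for $0\le\tau\le1$. Since
$dF$ vanishes at the origin, every $\omega_\tau$ is a volume form near it.
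Define $v_\tau$ by $\iota_{v_\tau}\omega_\tau=dF\wedge\eta$. Then
\[
v_\tau(F)\,\omega_\tau=dF\wedge\iota_{v_\tau}\omega_\tau=0,\qquad
\mathcal L_{v_\tau}\omega_\tau=-dF\wedge d\eta=-\partial_\tau\omega_\tau.
\]
The field $v_\tau$ vanishes at the origin, so its flow exists near the origin
up to time $1$. The time-one map preserves $F$ and pulls $\omega$ back to
$\omega_0$.
\end{proof}

The second theorem says that $f+\sum a_i\varphi_i$ is a versal deformation of
the hypersurface $f=0$ under smooth volume-preserving equivalence. For $n=2$
it answers Colin de Verdi\`ere's question in the smooth category.

\begin{thm}\label{thm:versal}
Let $F$ be a deformation of $f$. There are smooth germs
$a(\lambda)\in\R^\mu$ and $w(x,\lambda)$, and a smooth family of local
diffeomorphisms $\Phi_\lambda$, such that
\[
\Phi_\lambda^*dx=dx,\qquad
F(\Phi_\lambda(x),\lambda)=w(x,\lambda)
\Big(f(x)+\sum_{i=1}^\mu a_i(\lambda)\varphi_i(x)\Big),
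\]
with $a(0)=0$, $w(x,0)=1$ and $\Phi_0=\mathrm{id}$.
\end{thm}

\begin{proof}
Put $G(x,a,\lambda)=F(x,\lambda)+\sum a_i\varphi_i(x)$. This is a deformation
of $f$ with parameters $(a,\lambda)$. Apply Proposition \ref{prop:decomp} to
$G$ and $g=\partial_{\lambda_r}G$, and define $v$ by $\iota_vdx=d\eta$. The
field $v$ is divergence free, and $dG\wedge d\eta=v(G)\,dx$. Therefore
\[\partial_{\lambda_r}G=\sum_ic_i(G,a,\lambda)\,\varphi_i+v(G).\]
Each difference $c_i(G,a,\lambda)-c_i(0,a,\lambda)$ is a smooth multiple of
$G$. Hence so is $W(G)$, where
\[W=\partial_{\lambda_r}-\sum_ic_i(0,a,\lambda)\,\partial_{a_i}-v.\]
The flow of $W$ covers a flow on the parameter space, preserves $dx$ on the
fibres, and multiplies $G$ by a unit. Flowing from $\{\lambda_r=0\}$ for time
$\lambda_r$ thus transforms $G$ into a unit times $G|_{\lambda_r=0}$.

Repeat this for $\lambda_{r-1},\dots,\lambda_1$. We obtain a germ of
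diffeomorphism
\[\Psi(x,a,\lambda)=\big(\psi(x,a,\lambda),A(a,\lambda),\lambda\big)\]
that is the identity on $\{\lambda=0\}$, preserves $dx$ on the fibres, and
satisfies
\[G\circ\Psi=w_1(x,a,\lambda)\,G(x,a,0),\qquad w_1(x,a,0)=1.\]
Since $A(a,0)=a$, the implicit function theorem gives $a(\lambda)$ with
$A(a(\lambda),\lambda)=0$ and $a(0)=0$. Set
$\Phi_\lambda(x)=\psi(x,a(\lambda),\lambda)$ and
$w(x,\lambda)=w_1(x,a(\lambda),\lambda)$.
\end{proof}

\end{document}
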